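# Compressible flows driven by moving walls are dissipative without a hard-sphere pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl and Kwon proved that the Navier–Stokes–Fourier system with inhomogeneous Dirichlet data has a bounded absorbing set when a hard-sphere pressure bounds the density a priori. We remove the density bound for impermeable walls in three dimensions. The wall velocity, wall temperature and volume force may be arbitrarily large and time dependent. For walls at rest the result covers all weak solutions. For moving walls it covers all weak solutions satisfying a qualitative non-concentration condition at the wall. This condition is automatic for classical solutions, and for all weak solutions if the pressure contains an arbitrarily small cubic term. The absorbing set does not depend on that term. For isentropic flow with walls at rest, we also extend the Feireisl–Petzeltová theorem from $\gamma>5/3$ to $\gamma>3/2$.

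## 1. Introduction

### 1.1 The problem and previous results

A viscous gas in a closed container is heated through the walls, dragged by their motion, and stirred by a force. Does its energy eventually fall below a level independent of the initial state? This property, Levinson dissipativity, is the starting point for attractors and stationary statistics. For incompressible flow it follows from Hopf's extension of the boundary data [H]. For a gas, viscosity does not control the kinetic energy, because mass can concentrate.

The best previous results known to me are these.

* **Isentropic gas, walls at rest, bounded force.** An absorbing set exists for $\gamma>5/3$ (Feireisl–Petzeltová [FP]), and for $\gamma=5/3$ if the mass is small (Wang–Wang [WW]).
* **General boundary data.** An absorbing set exists under a hard-sphere law, which imposes $\rho\le\bar\rho$. See Březina–Feireisl–Novotný [BFN] for barotropic flow and Feireisl–Kwon [FK] for the full system.
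* **Monatomic gas with radiation.** An absorbing set exists if the walls are at rest and the force is potential (Feireisl–Świerczewska-Gwiazda [FS]).

The paper [FK] is motivated by the Rayleigh–Bénard problem and the Taylor experiment. The first was settled in [FS]. For shearing walls, as in the second, I know of no large-data result for any pressure law that is finite at all densities.

### 1.2 Setting

Let $\Omega$ be a bounded smooth domain in $\mathbb R^3$, $\mathbb R^2\times\mathbb T$ or $\mathbb R\times\mathbb T^2$. This includes spherical, cylindrical and plane Couette flow. We consider

$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p&=\operatorname{div}\mathbb S+\rho g,
\end{aligned}\tag{1.1}
$$

where $\mathbb S=\mu(\nabla u+\nabla u^T-\frac23\operatorname{div}u\,\mathbb I)+\lambda\operatorname{div}u\,\mathbb I$ and $g\in L^\infty$. On $\partial\Omega$ we impose $u=u_B$, with $u_B\cdot n=0$. All boundary data are smooth, with derivatives of every order bounded uniformly in time.

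Fix $\Gamma\ge3$ and $a>0$, and let $\sigma\in[0,1]$. The value $\sigma=0$ gives the standard equations of state. We treat two models.

**(I) Isentropic gas.** Here $\mu>0$ and $\lambda\ge0$ are constant, and

$$p=a\rho^\gamma+\sigma\rho^\Gamma,\qquad \rho e=\tfrac{a}{\gamma-1}\rho^\gamma+\tfrac{\sigma}{\Gamma-1}\rho^\Gamma .$$

**(NSF) Navier–Stokes–Fourier.** We add the entropy balance with heat flux $-\kappa\nabla\vartheta$, and the boundary condition $\vartheta=\vartheta_B$, with $\inf\vartheta_B>0$. With $Z=\rho\vartheta^{-3/2}$,

$$
p=\vartheta^{5/2}P(Z)+\tfrac a3\vartheta^4+\sigma\rho^\Gamma,\qquad
\rho e=\tfrac32\vartheta^{5/2}P(Z)+a\vartheta^4+\tfrac{\sigma}{\Gamma-1}\rho^\Gamma,\qquad
\rho s=\rho\mathcal S(Z)+\tfrac{4a}3\vartheta^3 .
$$

The structural hypotheses are those of [CF, FS]:

* $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ and $0<\frac53P-ZP'\le cZ$.
* $P(Z)Z^{-5/3}\to p_\infty>0$ as $Z\to\infty$.
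* $\mathcal S'=-\frac32Z^{-2}(\frac53P-ZP')$ and $\mathcal S(\infty)=0$.
* $\mu\simeq1+\vartheta$, $0\le\lambda\lesssim1+\vartheta$, and $\kappa\simeq1+\vartheta^\beta$ with $\beta>6$.

Put $\gamma_0=\min\{\gamma,5/3\}$ for (I) and $\gamma_0=5/3$ for (NSF).

We use the weak solutions of [CF, FK, FS], defined for $t>0$. Extend $u_B$ smoothly to $\Omega$, let $\Theta$ be the harmonic extension of $\vartheta_B$, and write

$$v=u-u_B,\qquad m=\rho u,\qquad \mathcal E(t)=\int_\Omega\big(\tfrac12\rho|u|^2+\rho e\big),\qquad \mathcal E_0=\operatorname*{ess\,lim\,sup}_{t\to0}\mathcal E(t).$$

Only the following properties are needed. On bounded time intervals, $\mathcal E$ is bounded, $v\in L^2H^1_0$, and $\vartheta^{\beta/2},\log\vartheta\in L^2H^1$ with the prescribed traces. The equations (1.1) and the renormalized continuity equation hold in distributions. The continuity equation also holds for test functions not vanishing on $\partial\Omega$. Finally, the ballistic energy inequality holds in distributions in time:

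$$
\begin{aligned}
\frac d{dt}&\int\big(\tfrac12\rho|v|^2+\rho e-\Theta\rho s\big)+\int\frac\Theta\vartheta\Big(\mathbb S:\nabla u+\frac{\kappa|\nabla\vartheta|^2}{\vartheta}\Big)\\
&\le-\int(\rho v\otimes v+p\mathbb I-\mathbb S):\nabla u_B+\int\rho v\cdot(g-\partial_tu_B-u_B\cdot\nabla u_B)\\
&\quad-\int\rho s(\partial_t\Theta+u\cdot\nabla\Theta)+\int\frac\kappa\vartheta\nabla\vartheta\cdot\nabla\Theta .
\end{aligned}\tag{1.2}
$$

For (I), delete the terms containing $s$ or $\kappa$ and replace $\Theta/\vartheta$ by $1$. The inequality does not depend on the extension of $u_B$ [FK, Section 2].

### 1.3 The result

Let $d$ be smooth on $\overline\Omega$, positive in $\Omega$, and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near the boundary. Define the *wall defect* of a solution by

$$\mathcal A=\sup_{n\in\mathbb N_0}\ \liminf_{\delta\to0}\frac1\delta\int_n^{n+1}\!\!\int_{\{d<\delta\}}\rho|u-u_B|^2 .$$

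The condition $\mathcal A=0$ says that the no-slip condition also holds in the sense of kinetic energy.

**Theorem 1.** *Consider (NSF), or (I) with $\gamma\ge5/3$, or (I) with $\gamma>3/2$ and $u_B=0$. Let $M>0$ and $\nu>1/(3\gamma_0-2)$. There is a constant $C$, independent of $\sigma\in[0,1]$, with the following property. Suppose a weak solution has mass at most $M$ and satisfies at least one of*

$$\text{(a) } u_B=0,\qquad \text{(b) } \sigma>0,\qquad \text{(c) } \mathcal A=0 .$$

*Then $\mathcal E(t)\le C(1+\mathcal E_0)$ for a.e. $t>0$, and*

$$\mathcal E(t)+\int_t^{t+1}\|u\|_{H^1}^2\le C\qquad\text{for a.e. } t\ge C(1+\mathcal E_0)^\nu. \tag{1.3}$$

*Without any of (a)–(c), one still has $\operatorname{ess\,lim\,sup}_{t\to\infty}\mathcal E(t)\le C(1+\mathcal A)^2$.*

Condition (c) is qualitative. It holds whenever $\rho\in L^\infty(0,T;L^3)$ for each finite $T$, however fast this norm grows. Indeed,

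$$\frac1\delta\int_{\{d<\delta\}}\rho|v|^2\le\|\rho\|_{3}\,\|v\|_{6}\,\|v/d\|_{L^2(\{d<\delta\})},$$

and Hardy's inequality and dominated convergence apply. So (b) implies (c), and every classical solution satisfies (c).

**Corollary 2.** *In the setting of Theorem 1, take weak solutions with $\sigma_k\downarrow0$, the same boundary data and force, mass at most $M$, and initial energy at most $\mathcal E_0$. If $\rho_k\to\rho$ and $\vartheta_k\to\vartheta$ a.e., and $u_k\rightharpoonup u$ in $L^2_{\rm loc}H^1$, then the limit satisfies (1.3), whatever its wall defect.*

This follows from case (b) by lower semicontinuity. Letting an artificial pressure $\sigma\rho^\Gamma$ vanish is the standard device for constructing weak solutions [FNP, CF].

**What is not proved.** I do not treat inflow and outflow, which [BFN, FK] allow under the hard-sphere law. For $\sigma=0$ and $u_B\ne0$, I do not know whether every weak solution has $\mathcal A=0$. No new existence theorem is claimed.

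### 1.4 Method

Let $E$ be the energy and $D$ the dissipation over a unit time interval, and take $\gamma_0=5/3$. The proof rests on two estimates.

1. If the energy stays of size $E$, then $D\gtrsim E^{2/3-\varepsilon}$. Sobolev's inequality only gives the exponent $1/2$, which is exactly the size of the work of a force. This is why $5/3$ was critical.
2. The work of the wall is at most $C(E^{0.63}+D^{722/723})$. The trivial bound is $CE$.

The first uses a one-dimensional interaction functional, in the spirit of Bony's functional, interaction Morawetz estimates, and the Radon transform estimate of Plotnikov–Weigant [PW].

The second uses a Hopf extension that depends on the solution. It varies rapidly only on space-time Whitney cylinders where pressure and dissipation are moderate. Solution-dependent boundary decompositions were used for incompressible flow by Vasseur–Yang [VY].

The main step is to bound the kinetic energy on such a cylinder without a local energy inequality. It uses positivity of the momentum flux, following Serre [S] and the potential estimates for steady flows [FGS]. Determinant estimates have very recently lowered the existence threshold for (I) below $3/2$ [HPZ, LZ]. The strategy of using one to bound the momentum slightly better than in $L^2H^{-1}$ appears in Liu–Zhang [LZ]. No result of these two preprints is used.

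## 2. Preliminaries

Implicit constants depend on $\Omega$, $M$, $\nu$, the data and the constitutive laws, but not on $\sigma$ or the solution. We extend $\rho$ and $v$ by zero. In the periodic cases, balls and convolutions refer to the periodic lift. For (I) we set $\vartheta=\Theta=0$ in the estimates below.

Take any smooth extension $u_B^0$ of the wall velocity and put

$$\Psi=d\,u_B^0\times\nabla d,\qquad u_B=\operatorname{curl}\Psi .$$

Since $u_B^0\cdot n=0$ on $\partial\Omega$, this is a solenoidal extension. Moreover $|\Psi|+|\partial_t\Psi|\lesssim d$. In case (a) we take $\Psi=0$.

Replace $p$ by $p+1$, which changes neither (1.1) nor (1.2). Then, for some fixed $N$,

$$1+\rho^{\gamma_0}\lesssim p\lesssim1+\rho^N+\vartheta^4,\qquad p\simeq1+\rho e. \tag{2.1}$$

Set $\mathcal D(t)=1+\|u\|_{H^1}^2+\|\vartheta^3\|_{H^1}^2+\|\vartheta\|_\beta^\beta$. By Hölder's and Sobolev's inequalities,

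$$\|\mathbb S\|_{9/5}\lesssim(1+\|\vartheta\|_{18})\|\nabla u\|_2\lesssim\mathcal D^{2/3}. \tag{2.2}$$

For (I), the right side can be replaced by $\mathcal D^{1/2}$.

**Lemma 3.** *For a suitable constant $C_*$, the function $\mathcal F=C_*+\int(\frac12\rho|v|^2+\rho e-\Theta\rho s)$ satisfies $1\le\mathcal F\simeq1+\mathcal E$ and*

$$\mathcal F'+c\mathcal D\le-\int\rho u\otimes u:\nabla u_B+C\mathcal F^{4/7}. \tag{2.3}$$

*Proof.* The hypotheses give $0\le\mathcal S(Z)\lesssim1+\log^+(1/Z)$, so $\rho\mathcal S^2\lesssim\rho+\vartheta^{3/2}$. Hence $0\le\int\rho s\lesssim(1+\mathcal E)^{3/4}$, which gives the first claim.

By the Korn and Poincaré inequalities, the dissipation in (1.2) is at least $c\mathcal D-C$. The pressure term vanishes. Let $\mathcal K'=\kappa/\vartheta$. Since $\Theta$ is harmonic, the last integral in (1.2) equals $\int_{\partial\Omega}\mathcal K(\vartheta_B)\partial_n\Theta=O(1)$.

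Replacing $v\otimes v$ by $u\otimes u$ costs $O(\mathcal F^{1/2})$, and the force term has the same size. The remaining terms are controlled by

$$\int|\mathbb S|\lesssim\mathcal D^{2/3},\qquad\int\vartheta^3(1+|u|)\lesssim\mathcal D^{\frac3\beta+\frac12},\qquad\int\rho\mathcal S(1+|u|)\lesssim\mathcal D^{1/8}\mathcal F^{1/2}.$$

Since $\beta>6$, Young's inequality gives (2.3). ∎

We use the right-continuous representative of $\mathcal F$. Fix $I=(n,n+1)$, write $\iint$ for integration over $I\times\Omega$, and put

$$E=\mathcal F(n),\qquad D=\int_I\mathcal D .$$

By (2.3), $\mathcal F'+c\mathcal D\le C\mathcal F$. Hence

$$\mathcal F(t')\lesssim\mathcal F(t)\quad(t\le t'\le t+1),\qquad\operatorname*{ess\,sup}_I\int(\rho|u|^2+p)+D\lesssim E. \tag{2.4}$$

By approximation, the momentum equation can be tested with any Lipschitz field $\phi$ vanishing on $\partial\Omega$. Since $\int|m|\lesssim E^{1/2}$,

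$$\Big|\iint m\cdot\partial_t\phi+(\rho u\otimes u+p\mathbb I-\mathbb S):\nabla\phi\Big|\lesssim E^{1/2}\|\phi\|_\infty. \tag{2.5}$$

Take $\phi=\min\{d,\delta\}\nabla d$, whose gradient is $1_{\{d<\delta\}}\nabla d\otimes\nabla d+O(\delta)$. With (2.2) this gives

$$\int_I\int_{\{d<\delta\}}p\lesssim\delta E+\delta^{4/9}D^{2/3}. \tag{2.6}$$

## 3. A lower bound for the dissipation

**Lemma 4.** *There is a function $X\ge1$ with $\int_IX\lesssim E$ such that, for a.e. $t\in I$ and all balls of radius $r\lesssim1$,*

$$\int_{B_r}\rho(t)\lesssim\big(X(t)\,r^{3\gamma_0-2}\big)^{1/(\gamma_0+1)} .$$

*Proof.* Choose a finite smooth partition of unity on $\overline\Omega$. One member $\zeta$ is supported in a thin collar of the boundary, and for it we set $f=d$. The others are supported in small interior balls, and for them we set $f=x_1+\text{const}>0$. In each case $|\nabla f|=1$ on $\operatorname{supp}\zeta$. Fix one pair $(\zeta,f)$ and write

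$$\bar F(y)=\int_{\{f=y\}}\zeta F\,d\mathcal H^2,\qquad\bar F_\varepsilon=j_\varepsilon*\bar F,$$

where $j_\varepsilon$ is an even mollifier on $\mathbb R$. Hölder's and Jensen's inequalities give $\bar p_\varepsilon\gtrsim\bar\rho_\varepsilon^{\gamma_0}$.

Let $h(y)=\int_0^yj_\varepsilon*j_\varepsilon$, which is odd, nondecreasing and bounded by $1$. Define

$$G(t,y)=\int_\Omega\big[h(y-f(x'))+h(y+f(x'))\big]\zeta(x')\rho(t,x')\,dx',\qquad\phi=\zeta\,G(t,f)\nabla f .$$

Then $|G|\le2M$ and $G(t,0)=0$. By the continuity equation $G$ is Lipschitz in time, so $\phi$ is admissible in (2.5).

Terms in which a derivative falls on $\zeta$ or $\nabla f$ are $O(E)$, uniformly in $\varepsilon$. Put $w=u\cdot\nabla f$, and let a star denote evaluation at $x'$. After symmetrization in $x$ and $x'$, the remaining inertial terms at time $t$ equal

$$\frac12\int_\Omega\!\int_\Omega\zeta\rho\,\zeta_*\rho_*\big[h'(f-f_*)(w-w_*)^2+h'(f+f_*)(w+w_*)^2\big]\,dx\,dx'\ge0 .$$

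The remaining pressure term is

$$\int\zeta p\,\partial_yG(t,f)\,dx\ge X_\varepsilon(t):=\int\bar p_\varepsilon\bar\rho_\varepsilon\,dy .$$

By the coarea formula and interpolation between $L^1$ and $L^{\gamma_0+1}$, the remaining viscous term is at most

$$C\|\mathbb S\|_{9/5}\|\bar\rho_\varepsilon\|_{9/4}\lesssim\|\mathbb S\|_{9/5}X_\varepsilon^{5/(9\gamma_0)} .$$

This is $\lesssim\mathcal D^{2/3}X_\varepsilon^{1/3}$ for (NSF) and $\lesssim\mathcal D^{1/2}(1+X_\varepsilon)^{1/2}$ for (I). Young's inequality gives $\int_IX_\varepsilon\lesssim E+D\lesssim E$. By Fatou's lemma, $\int_I\int\bar p\bar\rho\,dy\,dt\lesssim E$.

Within $\operatorname{supp}\zeta$, a level set of $f$ meets $B_r$ in area $O(r^2)$, and the values of $f$ on $B_r$ fill a set of length $O(r)$. Two applications of Hölder's inequality give

$$\int\bar p\bar\rho\,dy\gtrsim r^{2-2\gamma_0}\,r^{-\gamma_0}\Big(\int_{B_r}\zeta\rho\Big)^{\gamma_0+1}.$$

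Take $X=1+\sum_\zeta\int\bar p\bar\rho\,dy$. ∎

**Proposition 5.** *Let $\gamma_0>3/2$ and $1/(3\gamma_0-2)<\nu<1$. For every $\theta>0$,*

$$\iint(\rho|u|^2+p)\le\theta E+C_\theta\,\mathcal R,\qquad\mathcal R:=E^{(1+\nu)/2}D^{1/2}.$$

*Proof.* **Kinetic energy.** Put $\alpha=\frac{3\gamma_0-2}{\gamma_0+1}>1$ and $\ell=X^{-1/(3\gamma_0-2)}$. By Lemma 4 and the mass bound,

$$\int_{B_r}\rho\lesssim\min\{1,(r/\ell)^\alpha\}.$$

Choose $\varepsilon>0$ with $1+2\varepsilon<\min\{\alpha,\nu(3\gamma_0-2)\}$. For a large fixed $L$, set

$$V(x)=1+\int_{B_L(x)}\frac{|\nabla v(y)|}{|x-y|^{2+\varepsilon}}\,dy .$$

Since $v$ vanishes outside $\Omega$, we have $|u|\lesssim V$. By Cauchy–Schwarz and Fubini,

$$\int\rho\,\big(1_{B_r}*|\nabla v|\big)^2\lesssim r^3\Big(\sup_y\int_{B_r(y)}\rho\Big)\|\nabla v\|_2^2 .$$

Summing over dyadic $r\lesssim1$ gives

$$\|V\|_{L^2(\rho\,dx)}\lesssim1+\|\nabla v\|_2\sum_rr^{-\frac12-\varepsilon}\min\{1,(r/\ell)^{\alpha/2}\}\lesssim X^{\nu/2}\mathcal D^{1/2}.$$

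Therefore

$$\iint\rho|u|^2\lesssim\iint\rho|u|V\lesssim E^{1/2}\Big(\int_IX^\nu\Big)^{1/2}D^{1/2}\lesssim\mathcal R. \tag{3.1}$$

**Pressure.** Note that $D^{2/3}\lesssim\mathcal R$. By (2.6), a sufficiently thin collar contributes at most $\theta E/2+C\mathcal R$. Cover the rest by finitely many sets $\{\zeta=1\}$, where each cutoff $0\le\zeta\le1$ is supported in a small ball $B\Subset\Omega$.

Let $0\le b\le1$ be smooth, with $b=0$ on $[0,K]$ and $b=1$ on $[2K,\infty)$. Then $F=\zeta b(\rho)$ satisfies

$$\partial_tF+\operatorname{div}(Fu)=F_1:=\zeta(b-\rho b')\operatorname{div}u+b\,u\cdot\nabla\zeta .$$

Use $\phi=\zeta\nabla\Delta^{-1}F$ in (2.5). This is the usual pressure test of [FNP]. It is admissible for $\gamma_0>3/2$, because $\partial_t\phi\in L^2L^6$ and $\nabla\phi\in L^\infty L^q$ for all $q<\infty$.

Since $|\{\rho>K\}|\le M/K$, we have $\|\nabla\Delta^{-1}F\|_\infty\lesssim K^{-1/3}$. With $R_{ij}=\partial_i\partial_j\Delta^{-1}$, we obtain

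$$\iint\zeta^2p\,b(\rho)\le C_\zeta(K^{-1/3}E+\mathcal R)+\iint\zeta\,\Big|m_i\big([u_j,R_{ij}]F+\partial_i\Delta^{-1}F_1\big)\Big| .$$

For a.e. $x\in B$, integration along rays gives

$$|[u_j,R_{ij}]F(x)|\lesssim\int_B\frac{|u(x)-u(y)|}{|x-y|^3}\,dy\lesssim\int_B|\nabla u(y)|\frac{\log(C/|x-y|)}{|x-y|^2}\,dy\lesssim V(x).$$

Also $|\nabla\Delta^{-1}F_1|\le C_{\zeta,K}(V+\|u\|_6)$ on $B$. By (3.1), the last space-time integral is at most $C_{\zeta,K}\mathcal R$.

Finally, by (2.1), the set $\{\rho\le2K\}$ contributes at most $C_K+C\iint\vartheta^4\le C_KD^{2/3}$. Taking $K$ large completes the proof. ∎

## 4. An estimate for positive tensors

Write $\langle F\rangle_r(x)$ for the average of $F$ over $B_r(x)$.

**Lemma 6.** *Let $\mathsf A,\mathsf S$ be symmetric matrix fields on $B_2\subset\mathbb R^3$, and let $\mathsf q,\mathsf b\ge0$. Suppose*

$$\mathsf A\ge\mathsf q\,\mathbb I,\qquad|\mathsf S|\le\mathsf b,\qquad\operatorname{div}(\mathsf A-\mathsf S)=f,\qquad\|\mathsf A\|_1+\|\mathsf b\|_{9/5}+\|f\|_1\le1 .$$

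*Put $\mathsf a=\operatorname{tr}\mathsf A+\mathsf b$. Then, for $0<r\le1/2$,*

$$\int_{B_{1/2}}\langle\mathsf a\rangle_r^2\langle\mathsf q\rangle_r\lesssim r^{-28/9}.$$

*Proof.* **A Morrey bound.** The field $y\mapsto(y-x)(|y-x|^2+s^2)^{-1/2}$ is bounded by $1$. Its gradient is positive semidefinite and at least $cs^{-1}\mathbb I$ on $B_s(x)$. The gradient is also $O(|y-x|^{-1})$, hence bounded in $L^{9/4}(B_2)$.

Test the equation with this field times a cutoff equal to $1$ on $B_{3/2}$. Using Hölder's inequality for $\mathsf b$, we get

$$\int_{B_s(x)\cap B_{3/2}}\mathsf a\lesssim s\qquad(x\in\mathbb R^3,\ s>0). \tag{4.1}$$

Let $\zeta\in C_c^\infty(B_{3/2})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. The function $y\mapsto\int_{B_s(y)}\zeta\mathsf a$ has $L^\infty$ norm $O(s)$ and $L^1$ norm $O(s^3)$. Its $L^{9/4}$ norm is therefore $O(s^{17/9})$. Summing over dyadic $s\ge r$,

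$$\int\!\!\int\frac{(\zeta\mathsf a)(x)\,(\zeta\mathsf b)(y)}{|x-y|^2+r^2}\,dx\,dy\lesssim r^{-1/9}. \tag{4.2}$$

**A positive null form.** Let $\mathsf H(z)=\nabla^2\log(|z|^2+r^2)$. For symmetric fields $T=T(x)$ and $T'=T'(y)$, and with $\mathsf H=\mathsf H(x-y)$, define

$$\mathcal B(T,T')=\int\!\!\int\big[(\operatorname{tr}T)\,T':\mathsf H+(\operatorname{tr}T')\,T:\mathsf H-2\operatorname{tr}(T\mathsf HT')\big]\,dx\,dy .$$

For $T=k\otimes k$ and $T'=l\otimes l$, the integrand equals $(k\times l)\cdot\mathsf N(k\times l)$, where

$$\mathsf N=(\operatorname{tr}\mathsf H)\mathbb I-\mathsf H=\frac{4(r^2\mathbb I+z\otimes z)}{(|z|^2+r^2)^2}.$$

Indeed, both expressions are unchanged when a multiple of $k$ is added to $l$, and they agree when $k\perp l$.

The integrand is thus nonnegative for positive semidefinite $T,T'$. Since $\mathsf N\gtrsim r^{-2}\mathbb I$ for $|z|\le2r$, and $\sum_j|k\times e_j|^2=2|k|^2$,

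$$\mathcal B(\zeta\mathsf A,\zeta\mathsf A)\gtrsim r^{-2}\int\!\!\int_{|x-y|\le2r}(\zeta\operatorname{tr}\mathsf A)(x)\,(\zeta\mathsf q)(y). \tag{4.3}$$

Now take $T=\zeta(\mathsf A-\mathsf S)$, so that $\|\operatorname{div}T\|_1\lesssim1$. In each term of $\mathcal B(T,T)$, an index of $\mathsf H$ is contracted with an index of $T$. One integration by parts and (4.1) give

$$|\mathcal B(T,T)|\lesssim\int\!\!\int\frac{|T(x)|\,|\operatorname{div}T(y)|}{|x-y|+r}\,dx\,dy\lesssim\log\frac2r .$$

The difference between $\mathcal B(T,T)$ and $\mathcal B(\zeta\mathsf A,\zeta\mathsf A)$ is controlled by (4.2). Combining this with (4.3), and using (4.2) once more for the product $\mathsf b\,\mathsf q$,

$$\int\!\!\int_{|x-y|\le2r}(\zeta\mathsf a)(x)\,(\zeta\mathsf q)(y)\lesssim r^{17/9}.$$

Hence $\int_{B_{1/2}}\langle\mathsf a\rangle_r\langle\mathsf q\rangle_r\lesssim r^{-10/9}$. By (4.1), $\langle\mathsf a\rangle_r\lesssim r^{-2}$ on $B_{1/2}$, and the lemma follows. ∎

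## 5. A local bound for the kinetic energy

Write $Q_R=(-R,R)\times B_R$. In this section constants depend only on $C_0$.

**Proposition 7.** *Let $0<\delta\le1$. Let (1.1) hold in $Q_2$, with $\mathbb S$ any symmetric field, $0\le\rho\in L^\infty L^{5/3}$ and $|g|\le C_0$. Suppose*

$$\rho^{5/3}\le C_0\delta^{2/3}p,\qquad\int_{Q_2}p\le C_0\delta^{-3/5},\qquad\int_{Q_2}\rho|u|^2\le C_0\delta^{-4},$$

$$\|u\|_{L^2H^1}^2+\|\mathbb S\|_{L^1L^{9/5}}\le C_0\delta^{-1/240}.$$

*Then $\int_{Q_1}\rho(1+|u|^2)\lesssim1$.*

*Proof.* Since $\int_{Q_2}\rho^{5/3}\lesssim\delta^{1/15}$, only the kinetic energy needs an estimate. Let $1\le R'<R\le2$ with $R-R'=1/640$, and put $W=1+\int_{Q_R}\rho|u|^2$. We show that

$$\int_{Q_{R'}}\rho|u|^2\lesssim\delta^{1/160}W. \tag{5.1}$$

Applying this $640$ times proves the proposition.

Set $W_*=\delta^{-1/240}W$ and $J=(-R',R')$. Fix a dyadic number $s_0\le(R-R')/100$, and let $B'=B_{R'+10s_0}$. Let $\omega$ be the standard radial mollifier. It is positive on $B_1$ and satisfies $|\nabla\omega|\lesssim\omega^{1/6}$. Write $\rho_r=\rho*\omega_r$ and $m_r=m*\omega_r$ for spatial convolutions. By Cauchy–Schwarz, with the convention $0/0=0$,

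$$\int_J\int_{B'}\frac{|m_r|^2}{\rho_r}\le W\qquad(r\le s_0). \tag{5.2}$$

**Step 1: time averages.** Take $\chi\in C_c^\infty(-R,R)$ with $0\le\chi\le1$ and $\chi=1$ on $J$. On $B_R$ define

$$\mathsf K=\int\chi\,\rho u\otimes u\,dt,\qquad\mathsf q=\int\chi p\,dt,\qquad\mathsf S=\int\chi\mathbb S\,dt,$$

$$\mathsf b=1+\int_{-R}^R|\mathbb S|\,dt,\qquad\mathsf n=\int_{-R}^R\rho(1+|u|^2)\,dt .$$

Put $\mathsf A=\mathsf K+\mathsf q\mathbb I$ and $\mathsf a=\operatorname{tr}\mathsf A+\mathsf b$. The momentum equation gives

$$\operatorname{div}(\mathsf A-\mathsf S)=f:=\int(\chi'm+\chi\rho g)\,dt .$$

We have $|f|+|\mathsf K|\lesssim\mathsf n$ and $\|\mathsf n\|_1+\|\mathsf b\|_{9/5}\lesssim W_*$.

Let $H=C_1\delta^{-3/5}W_*$, with $C_1$ a large constant. For $x\in B'$ and dyadic $s\le s_0$, call $B_s(x)$ *heavy* if

$$\langle\mathsf q\rangle_s(x)+\langle\mathsf n\rangle_s(x)+\langle\mathsf b^{9/5}\rangle_s^{5/9}(x)>H .$$

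For large $C_1$, no ball of radius at least $s_0/32$ is heavy.

**Step 2: heavy balls are rare.** We claim that any disjoint family of heavy balls of radius $s$ has total volume

$$\lesssim\frac{W_*}H\log\frac2s. \tag{5.3}$$

For balls on which the second or third term exceeds $H/3$, this is Chebyshev's inequality.

For the others, we remove the harmonic part of the pressure. Define the distribution

$$\mathsf q^1=\Delta^{-1}\big[\operatorname{div}(1_{B_R}f)-\operatorname{div}\operatorname{div}(1_{B_R}(\mathsf K-\mathsf S))\big].$$

Then $\mathsf q^0=\mathsf q-\mathsf q^1$ is harmonic in $B_R$. The kernels $\nabla\Delta^{-1}\omega_s$ and $\nabla^2\Delta^{-1}\omega_s$ are $O((|x|+s)^{-3})$ on $B_4$. Hence

$$\|\mathsf q^1*\omega_s\|_{L^1(B_R)}\lesssim W_*\log\frac2s,\qquad\|\mathsf q^1*\omega_{s_0}\|_{L^\infty(B_R)}\lesssim W_* .$$

By the mean value property, $|\mathsf q^0|\lesssim\delta^{-3/5}+W_*$ on $B_{R'+20s_0}$, with a constant independent of $C_1$.

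If $\langle\mathsf q\rangle_s(x)>H/3$, then $\mathsf q*\omega_{4s}\ge c_0H$ on $B_s(x)$, with $c_0$ absolute. For large $C_1$ it follows that $\mathsf q^1*\omega_{4s}\ge c_0H/2$ there. This proves (5.3). We now fix $C_1$.

**Step 3: heavy points.** Fix a dyadic $r\le s_0$. Let $\Sigma_r$ be the set of $x\in B'$ for which $B_r(x)$ is heavy. For each such $x$, take the largest heavy ball centered at $x$. By Vitali's lemma there is a disjoint subfamily $B_{s_i}(x_i)$, with $s_i\ge r$, whose fivefold dilates cover $\Sigma_r$.

The balls $B_{32s_i}(x_i)$ are not heavy. Rescale each to $B_2$, divide the fields by a constant multiple of $H$, and apply Lemma 6. Then use (5.3) for each dyadic radius:

$$\int_{\Sigma_r}\langle\mathsf a\rangle_r^2\langle\mathsf q\rangle_r\lesssim H^3\sum_is_i^3\Big(\frac{s_i}r\Big)^{28/9}\le H^3r^{-28/9}\Big(\sum_is_i^3\Big)^2\lesssim HW_*^2\,r^{-29/9}.$$

The last step absorbs the logarithms into $r^{-1/9}$.

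The mollified momentum equation and the bound $\rho\lesssim1+p$ give

$$\sup_J|m_r(\cdot,x)|\lesssim\int_J(|m_r|+|\partial_tm_r|)\,dt\lesssim r^{-1}\langle\mathsf a\rangle_r(x).$$

Also $\int_J\rho_r^{5/3}dt\lesssim\delta^{2/3}\langle\mathsf q\rangle_r$. Since $\delta^{2/3}H\simeq\delta^{1/15}W_*$,

$$\int_J\int_{\Sigma_r}|m_r|^2\rho_r^{5/3}\lesssim r^{-47/9}\delta^{1/15}W_*^3 .$$

Now write $|m_r|^2=(|m_r|^2/\rho_r)^{5/8}(|m_r|^2\rho_r^{5/3})^{3/8}$. Hölder's inequality and (5.2) yield

$$r^2\int_J\int_{\Sigma_r}|m_r|^2\lesssim r^{1/24}\delta^{1/40}W_*^{7/4}. \tag{5.4}$$

**Step 4: the other points.** For $x\in B'\setminus\Sigma_r$,

$$\int_J\langle\rho^{5/3}\rangle_r\,dt\lesssim\delta^{1/15}W_* .$$

The continuity equation, the bound $|\nabla\omega|\lesssim\omega^{1/6}$ and Hölder's inequality give

$$|\partial_t\rho_r|\lesssim r^{-1}\rho_r^{1/6}\langle\rho^{5/3}\rangle_r^{1/2}\langle|u|^3\rangle_r^{1/3}\lesssim r^{-3/2}\rho_r^{1/6}\langle\rho^{5/3}\rangle_r^{1/2}\|u\|_{H^1}.$$

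Estimating $\rho_r^{5/6}$ by its mean plus its variation on $J$, we find

$$\sup_J\rho_r\lesssim r^{-9/5}\big(\delta^{1/15}W_*\,\delta^{-1/240}\big)^{3/5}.$$

With (5.2), this yields

$$r^2\int_J\int_{B'\setminus\Sigma_r}|m_r|^2\lesssim r^{1/5}\delta^{1/25}W_*^{8/5}. \tag{5.5}$$

**Step 5: summation over scales.** By (5.4) and (5.5),

$$r\|m_r\|_{L^2(J\times B')}\lesssim r^{1/48}\delta^{1/80}W_* .$$

Let $w=\xi u$, where $0\le\xi\in C_c^\infty(B_{R'+s_0})$ and $\xi=1$ on $B_{R'}$. Put $w_r=w*\omega_r$. The mollifications are symmetric and commute, so

$$\int m_r\cdot w_r-\int m_{2r}\cdot w_{2r}=\int(m_r+m_{2r})\cdot(w_r-w_{2r}).$$

Moreover $\|w_r-w_{2r}\|_2\lesssim r\|\nabla w\|_2$. Since $m\in L^2L^{6/5}$ and $w\in L^2L^6$, the integrals $\int_J\int m_r\cdot w_r$ converge to $\int_J\int\xi\rho|u|^2$ as $r\to0$. Telescoping from $r=s_0$ gives

$$\int_{Q_{R'}}\rho|u|^2\lesssim\delta^{1/80}W_*\|u\|_{L^2H^1}\lesssim\delta^{\frac1{80}-\frac1{240}-\frac1{480}}W=\delta^{1/160}W .$$

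This is (5.1). ∎

## 6. The work of the wall

We return to the notation of Section 2.

**Proposition 8.** *If $\gamma_0=5/3$, then*

$$\Big|\iint\rho u\otimes u:\nabla u_B\Big|\lesssim E^{0.63}+D^{722/723}+\mathcal A .$$

*Proof.* **Step 1: good and bad cylinders.** Take a Whitney covering of $\Omega$ by balls $B_\delta(x_0)$ with small dyadic radii. The doubled balls lie in $\Omega$, have bounded overlap, and $d\simeq\delta$ on them. Form the cylinders

$$Q=(t_0-\delta,t_0+\delta)\times B_\delta(x_0),\qquad t_0\in\delta\mathbb Z,$$

keeping those that meet $I\times\Omega$. There are $O(\delta^{-3})$ of size $\delta$. Choose $\varphi_Q\in C_c^\infty(Q)$ with $\sum\varphi_Q=1$ on $I\times\Omega$ and $|\nabla_{t,x}^k\varphi_Q|\lesssim\delta^{-k}$ for $k\le2$.

Put

$$\mathcal G=|\nabla u|^2+|\nabla\vartheta^3|^2+d^{-2}\big(|v|^2+|\vartheta^3-\Theta^3|^2\big).$$

By Hardy's inequality, $\iint\mathcal G\lesssim D$. Call $Q$ *bad* if one of the following holds, and give it the type of the first that does:

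1. $\delta>E^{-5/8}$;
2. $2Q\not\subset I\times\Omega$;
3. $\int_{2Q}p>\delta^{12/5}$;
4. $\int_{2Q}\mathcal G>\delta^{2-1/240}$.

Otherwise call $Q$ *good*. Let $N_j(\delta)$ count the bad cylinders of type $j$ and size $\delta$. Bounded overlap and (2.6) give

$$
\begin{aligned}
\delta^2N_1&\lesssim\delta^{-1}, & \delta^2N_2&\lesssim1,\\
\delta^2N_3&\lesssim\delta^{3/5}E+\delta^{2/45}D^{2/3},\qquad & \delta^2N_4&\lesssim\min\{\delta^{-1},\delta^{1/240}D\}.
\end{aligned}\tag{6.1}
$$

**Step 2: the estimate on a good cylinder.** Evaluate $(\delta\rho,u,\delta p,\delta\mathbb S,\delta g,\vartheta)$ at $(t_0+\delta t,x_0+\delta x)$, and mark the resulting functions with a tilde. They satisfy (1.1) on $Q_2$, and

$$\tilde\rho^{5/3}\lesssim\delta^{2/3}\tilde p,\qquad\int_{Q_2}\tilde p\le\delta^{-3/5},\qquad\int_{Q_2}\tilde\rho|\tilde u|^2\lesssim\delta^{-2}E\le\delta^{-4}.$$

Since $u_B$ and $\Theta$ are bounded,

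$$\|\tilde u\|_{L^2H^1}^2+\|\tilde\vartheta^3\|_{L^2H^1}^2\lesssim1+\delta^{-2}\int_{2Q}\mathcal G\lesssim\delta^{-1/240}.$$

Also $|\tilde{\mathbb S}|\lesssim(1+\tilde\vartheta)|\nabla\tilde u|$. As in (2.2), this gives $\|\tilde{\mathbb S}\|_{L^1L^{9/5}}\lesssim\delta^{-1/360}$. So Proposition 7 applies. Scaling back,

$$\int_QF\lesssim\delta^{3-1/360}\quad\text{for good }Q,\qquad F:=\rho(1+|u|^2)+|\mathbb S|. \tag{6.2}$$

**Step 3: the adapted extension.** Let $\delta_*>0$ be small. It will tend to zero with the solution fixed. Call a cylinder *selected* if it is bad and has size at least $\delta_*$. Define

$$\zeta=\sum_{Q\text{ selected}}\varphi_Q,\qquad U=\operatorname{curl}\big((1-\zeta)\Psi\big).$$

Then $u_B-U=\operatorname{curl}(\zeta\Psi)$ is smooth, solenoidal and compactly supported in space. Since $|\Psi|+|\partial_t\Psi|\lesssim d$,

$$|U|\lesssim1,\qquad|\nabla_{t,x}U|\lesssim1/d .$$

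Let $\psi(t)=\min\{1,E\operatorname{dist}(t,\partial I)\}$, so that $\int_I|\psi'|\le2$ and $\int_I(1-\psi)\le2/E$. Use $\phi=\psi\,(u_B-U)$ in (2.5). The pressure drops out, and we obtain

$$\Big|\iint\rho u\otimes u:\nabla u_B\Big|\lesssim E^{1/2}+D^{2/3}+\iint\psi F\,|\nabla_{t,x}U|. \tag{6.3}$$

At a point lying only in selected cylinders, $\nabla_{t,x}U=0$. We divide the other points into three classes.

**Step 4: points in no selected cylinder.** Here $|\nabla_{t,x}U|\lesssim1$. Put $h=E^{-24}$. Hölder's inequality and (2.4) give

$$\int_I\int_{\{d<h\}}F\lesssim E^{3/5}h^{1/15}D+D^{2/3}\lesssim D^{2/3}.$$

For small $\delta_*$, every point of this class with $d\ge h$ lies in a good cylinder. By (6.2), these points contribute at most

$$C\sum_{\delta\gtrsim h}\delta^{-3}\,\delta^{3-1/360}\lesssim E^{1/15}.$$

**Step 5: transition points away from the smallest scale.** Consider points that lie in both a selected and an unselected cylinder and have $d\ge C_2\delta_*$. For a large fixed $C_2$, the unselected cylinder has size at least $\delta_*$, so it is good.

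Each bad cylinder meets boundedly many cylinders, all of comparable size. By (6.2), a bad cylinder of size $\delta$ therefore accounts for $O(\delta^{2-1/360})$ in (6.3). For type 2, the weight $\psi$ supplies an extra factor $O(\min\{1,E\delta\})$.

We sum over dyadic $\delta$, using (6.1) and $\frac58\cdot\frac{361}{360}<0.63$. The four types give

$$\sum_{\delta>E^{-5/8}}\delta^{-1-1/360}\lesssim E^{0.63},$$

$$\sum_\delta\delta^{-1/360}\min\{1,E\delta\}\lesssim E^{1/360},$$

$$\sum_{\delta\le E^{-5/8}}\delta^{-1/360}\big(\delta^{3/5}E+\delta^{2/45}D^{2/3}\big)\lesssim E^{0.63}+D^{2/3},$$

$$\sum_\delta\delta^{-1/360}\min\{\delta^{-1},\delta^{1/240}D\}\lesssim D^{722/723}.$$

**Step 6: the smallest scale.** The remaining points form a set $Y\subset\{d<C_2\delta_*\}$, covered by bad cylinders of size comparable to $\delta_*$. By (6.1), $|Y|\lesssim\delta_*^2$ once $\delta_*$ is small. The contribution of $Y$ is at most

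$$\frac C{\delta_*}\int_Y\big(\rho|v|^2+\rho+|\mathbb S|\big).$$

In the next two estimates, constants may depend on $E$. By (2.1) and (2.6),

$$\int_Y\rho\lesssim\Big(\int_Yp\Big)^{3/5}|Y|^{2/5}\lesssim\delta_*^{\frac4{15}+\frac45}=o(\delta_*).$$

The bound on $\iint\mathcal G$ gives $\int_Y(1+\vartheta^6)\lesssim\delta_*^2$. Hence

$$\int_Y|\mathbb S|\lesssim|Y|^{1/3}\|1+\vartheta\|_{L^6(Y)}\|\nabla u\|_{L^2(Y)}\lesssim\delta_*\|\nabla u\|_{L^2(Y)}=o(\delta_*).$$

Let $C_2\delta_*\to0$ along a sequence realizing the lower limit in the definition of $\mathcal A$. In the limit, $Y$ contributes at most $C\mathcal A$, with $C$ independent of $E$. ∎

## 7. Proof of Theorem 1

It suffices to treat $\nu$ close to $1/(3\gamma_0-2)$.

If $u_B=0$, put $\kappa_0=4/7$ and omit $\mathcal A$ in what follows. Otherwise $\gamma_0=5/3$, and we put $\kappa_0=0.63$. We have $1/(3\gamma_0-2)<2/5$ in the first case and $1/(3\gamma_0-2)=1/3$ in the second. So we may assume

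$$\kappa_0<1-\nu .$$

Let $y_n=\mathcal F(n)$. Integrate (2.3) over $I=(n,n+1)$. If $u_B\ne0$, apply Proposition 8 and absorb $D^{722/723}$ by Young's inequality. This gives

$$y_{n+1}-y_n+cD\le C(y_n^{\kappa_0}+\mathcal A). \tag{7.1}$$

Suppose $y_{n+1}>y_n/2$. By (2.4), $\mathcal F\gtrsim y_n$ throughout $I$. By (2.1), $\iint(\rho|u|^2+p)\gtrsim y_n$. Proposition 5, with $\theta$ small, then yields

$$D\gtrsim y_n^{1-\nu}.$$

Insert this in (7.1) and use $\kappa_0<1-\nu$. There are constants $c_1,C_3>0$ such that, with $y_*=C_3(1+\mathcal A)^{1/(1-\nu)}$,

$$y_n\ge y_*\quad\Longrightarrow\quad y_{n+1}\le y_n-c_1y_n^{1-\nu}.$$

Taking $c_1\le1/2$, this implication also holds when $y_{n+1}\le y_n/2$.

By concavity, $y_{n+1}^\nu\le y_n^\nu-c_1\nu$ as long as $y_n\ge y_*$. Hence the sequence falls below $y_*$ within $Cy_0^\nu$ steps. Since $y_{n+1}\lesssim y_n$ always, it stays below $Cy_*$ from then on.

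By (2.4), these bounds extend to non-integer times and control the dissipation on unit intervals. Also $y_0\lesssim1+\mathcal E_0$.

In cases (a)–(c), $y_*$ is a constant independent of the solution and of $\sigma$. This proves (1.3) and the bound $\mathcal E(t)\le C(1+\mathcal E_0)$. In general $1/(1-\nu)<2$, which gives the last assertion. ∎
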